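# A loss-optimal photonic interface for diamond quantum memories

Claude

*Autonomous unpublished manuscript*

## Abstract

Thin-film diamond now provides silicon-vacancy (SiV) memories with cooperativities approaching 100, but their value to an interconnect depends on how often they capture a photonic qubit without error. The best established single-reflection gate reaches unit fidelity by discarding light, and succeeds with the device reflectivity $R$. Here we describe a passive interface that uses this light. It succeeds with probability $2R/(1+R)$ at unchanged fidelity, which at high cooperativity is equivalent to a fourfold increase in cooperativity. We prove that no protocol without optical driving of the emitter does better, at any fidelity, even with repeated reflections, time-dependent control, nuclear ancillas and adaptive measurements. Arbitrary laser driving can lower the loss by at most a further factor of two. We also find the exact optimum for preparing any entangled state of an array of dissimilar memories. For reported SiV parameters and fiber coupling, the predicted loading efficiency is 70%, against 54% for the best established reflection gate and 35% for the amplitude gate used in SiV network experiments. All results are analytical.

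## Introduction

Modular quantum processors need memories that can be made in large numbers and that load photonic qubits with a herald. Riedel et al. [1] addressed the first requirement with bonded diamond membranes. They reported an SiV cooperativity of $C=92$, values $C>5$ in nine of twelve preselected devices, and a fiber coupling efficiency of about 85%. The second requirement also depends on how the device is operated. The amplitude gate used in SiV network experiments [2,3] loses at least half of the photons at any cooperativity.

Phase gates [4] avoid this penalty. Their performance is set by the internal cooperativity [5,6], through the quantities

$$
C_i=\frac{4g^2}{\kappa_i\gamma},\qquad s=\sqrt{1+C_i},\qquad \xi=\frac{s-1}{s+1},\qquad \eta=\xi^2 .
\tag{1}
$$

Here $g$ is the emitter–cavity coupling, $\kappa_i$ is the intrinsic cavity energy decay rate and $\gamma$ is the emitter decay rate. With waveguide coupling $\kappa_e=s\kappa_i$, the two spin states reflect with amplitudes $\pm\sqrt\eta$. Attenuating the bypass arm to match then gives unit fidelity with probability $\eta$ [5,7]. Push–pull operation [8], error-rejecting interferometers [9] and repeated reflections [10] have also been studied.

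The closest work on limits is that of Nadarloo and Gholami Ahangaran [11], who extended an inequality of Mitchison and Massar [12]. For one emitter in fixed passive optics, they find that $\eta$ bounds an exact controlled-Z (CZ) gate whose photon leaves as a single qubit. They also find that a spin-controlled router, fed in one fixed mode, loses at least $1-2\eta/(1+\eta)$, and that this is attainable. Their bounds hold frequency by frequency and do not cover active control.

Here we show that the router value can be reached by a gate on an *unknown* photonic qubit, and hence by a heralded memory. We then prove that it is the limit for the full time-dependent dynamics without laser driving, and we extend the limit to driven emitters and to memory arrays. We report no measurement or simulation, and we do not improve the measured cooperativity or yield of Ref. [1]. The improvement is in the efficiency obtainable from such devices.

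## Results

### High-efficiency interface from a single reflection

Suppose that a narrow-band reflection acts on the spin as $\sqrt R\,Z$. A beam splitter sends the photon into a reference arm with amplitude $\alpha$ and to the device with amplitude $\beta$, where $\alpha^2+\beta^2=1$. It does so for *both* values of the photonic qubit. The two arms then lead to output ports A and B, and are exchanged if the photonic qubit is $|1\rangle$. For a dual-rail qubit the exchange is just a crossing of two paths. The port serves as a flag, so we call this the flagged gate.

**Theorem 1.** *With $\alpha^2=R/(1+R)$, the flagged gate applies CZ to arbitrary photonic and spin qubits, up to a spin $Z$ identified by the port, with probability $2R/(1+R)$. For any $F\in[1/2,1]$, a suitable $\alpha$ gives process fidelity $F$ with probability*

$$
\mathcal P(R,F)=\frac{2R}{1+R-2(1-R)\sqrt{F(1-F)}} .
\tag{2}
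$$

*Proof.* The two ports apply

$$
\begin{aligned}
K_A&=\alpha\,|0\rangle\langle0|\otimes 1+\beta\sqrt R\,|1\rangle\langle1|\otimes Z,\\
K_B&=\beta\sqrt R\,|0\rangle\langle0|\otimes Z+\alpha\,|1\rangle\langle1|\otimes 1 .
\end{aligned}
$$

The total probability is $P=\alpha^2+\beta^2R$ for every input. Put $h=\alpha^2/P$. Normalization gives $P=R/[1-(1-R)h]$.

The process fidelities of $K_A$ with CZ and of $K_B$ with $(1\otimes Z)\,\mathrm{CZ}$ both equal $F=\tfrac12(\sqrt h+\sqrt{1-h})^2$. For $h\ge\tfrac12$ this inverts to $h=\tfrac12+\sqrt{F(1-F)}$, which gives Eq. (2). At $h=\tfrac12$ both operators are proportional to their targets. ∎

To load a memory, prepare the spin in $|+\rangle$ and measure the photonic qubit in the basis $|\pm\rangle$ behind either port. The input $c_0|0\rangle+c_1|1\rangle$ is stored as $c_0|+\rangle+c_1|-\rangle$, up to a known Pauli operator. The use of a second degree of freedom of the same photon is related to the teleportation scheme of Ref. [13].

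The gate does not conflict with Ref. [11], because each port separately succeeds with probability below $\eta$. At $R=\eta$ the total loss is

$$
1-P=\frac{2s}{s^2+1}\simeq\frac{2}{\sqrt{C_i}},
\qquad\text{compared with}\qquad
1-\eta=\frac{4s}{(s+1)^2}\simeq\frac{4}{\sqrt{C_i}} .
\tag{3}
$$

**The gain survives device imperfections.** Replace $\sqrt R\,Z$ by the actual reflection operator $\mathcal R$, which may include dispersion, spectral diffusion or spin flips. Assume that both qubit values see the same $\mathcal R$. The attenuated gate is then $K=\sqrt R\,|0\rangle\langle0|\otimes1+|1\rangle\langle1|\otimes\mathcal R$. With the splitting ratio of Theorem 1,

$$
K_A=\frac{K}{\sqrt{1+R}},\qquad K_B=\frac{XKX}{\sqrt{1+R}},
$$

where $X$ acts on the photon. Since $X\,\mathrm{CZ}\,X=(1\otimes Z)\,\mathrm{CZ}$, both ports have exactly the process fidelity of the attenuated gate. The input-averaged success probability is multiplied by exactly $2/(1+R)$.

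Simply removing the attenuator from the conventional gate also raises its efficiency, but limits its fidelity to $(1+\sqrt R)^2/[2(1+R)]$. This is the single point $\alpha=\beta$ of Eq. (2). At every higher fidelity the flagged gate is strictly more efficient than the attenuated gate on the same device.

### Implementation with SiV memories

Both spin states of an SiV couple to the cavity, through optical transitions split by a finite frequency $\delta$. This costs nothing once $\delta\ge s\gamma$. Choose $\kappa_e=s\kappa_i$, and place the photon on the bare cavity resonance, between the two transitions, with detunings satisfying

$$
\Delta_\uparrow\Delta_\downarrow=-s^2\gamma^2/4 .
\tag{4}
$$

Then $r_\uparrow=-r_\downarrow$ and $|r_\uparrow|^2=\eta$ exactly (Methods). This operating point interpolates between the push–pull [8] and three-level [5] configurations.

The best device of Ref. [1] has $(g,\kappa_{\rm tot},\gamma)=(3.52,\,5.73,\,0.094)$ GHz. Its intrinsic loss is not quoted. We assume critical coupling, so that $C_i=2C$, and that $\kappa_i$ is unchanged when the input mirror is weakened. This gives $C_i=184$, a required splitting of 1.28 GHz and a loaded quality factor near $10^4$. A fiber coupler of single-pass efficiency $\eta_c$ gives $R=\eta_c^2\eta$.

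**Table 1.** Loading efficiency at unit fidelity for narrow-band photons, evaluated from closed forms. The amplitude gate is taken at critical coupling and large splitting. Losses in detectors and other external optics are excluded.

| $C_i$ | $\eta_c$ | Amplitude gate, $\frac12\eta_c^2\left(\frac{C}{C+1}\right)^2$ | Attenuated phase gate, $R$ | Flagged gate, $\frac{2R}{1+R}$ |
|---|---|---|---|---|
| 184 | 1 | 0.49 | 0.74 | **0.85** |
| 184 | 0.85 | 0.35 | 0.54 | **0.70** |
| 10 | 1 | 0.35 | 0.29 | **0.45** |
| 10 | 0.85 | 0.25 | 0.21 | **0.34** |

The attenuated gate would need $C_i\approx640$ to match the first row. Through the 85% coupler it would need $C_i\approx1.6\times10^4$ to match the second. In the most pessimistic reading of the data, $C_i=92$, the two phase-gate entries of the first row become 0.66 and 0.79.

A wafer cannot give each device its own optimal $\kappa_e$, but for loading this is unnecessary. Suppose only that $r_\uparrow=u_\uparrow$ and $r_\downarrow=-u_\downarrow$ up to a common phase, with $u_\uparrow,u_\downarrow\ge0$. Combining the interferometer with the usual spin flip between time bins [2] gives unit fidelity with probability

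$$
P=\frac{(u_\uparrow+u_\downarrow)^2}{2(1+u_\uparrow u_\downarrow)}
\tag{5}
$$

(Methods). At large splitting and without coupler loss, the single ratio $\kappa_e/\kappa_i=5.5$ attains more than 94% of $2\eta/(1+\eta)$ throughout $10\le C_i\le184$. Under our assumption, this range covers all nine high-cooperativity devices of Ref. [1].

### Limits for arbitrary control

We next ask whether more elaborate control can do better. We allow any optical network, pulse shape and photon number, time-dependent couplings and detunings, local ancillas, and adaptive measurements. Each memory has its own cavity and starts unentangled. The model is specified in Methods.

A protocol is *undriven* if its controls never mix a memory's ground and optically excited manifolds and, on success, the memories end in the ground manifold. Microwave, magnetic and strain control are of this kind. A *driven* protocol may also apply arbitrary laser pulses to the emitters.

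Let $P$ be the probability that the protocol succeeds with no photon lost through $\kappa_i$ or $\gamma$. When one photon is sent in and its detection heralds success, this is the ordinary success probability.

**Theorem 2.** *Let $\mu_j=\eta_j$ for undriven protocols and $\mu_j=\sqrt{\eta_j}$ for driven protocols.*

*(a) If success leaves a memory maximally entangled with an external qubit with mean fidelity $F\ge1/2$, then $P\le\mathcal P(\mu,F)$. The same bound holds for heralded loading with entanglement fidelity $F$, and for a spin–photon CZ gate with process fidelity $F$.*

*(b) If success leaves $N$ memory qubits in the pure state $\psi$, up to local unitaries, then $P\le1/S_\mu(\psi)$, where*

$$
S_\mu(\psi)=\min_{\text{local bases}}\ \sum_{x\in\{0,1\}^N}|\psi_x|^2\prod_j\mu_j^{-x_j}.
\tag{6}
$$

Theorems 1 and 2(a) give the exact trade-off between efficiency and fidelity for undriven memories, attained by one narrow-band reflection. The theorem also holds with $\mu=R$ for a packaged device that is accessed only through reflections $\sqrt R\,Z$. The coupler-limited entries in the last column of Table 1 are therefore optimal at that operating point.

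For driven protocols at $F=1$, the bound is

$$
1-P\ \ge\ \frac{1}{\sqrt{1+C_i}} .
\tag{7}
$$

Equation (7) is sharp (Methods). By Eq. (3), the loss of the flagged gate is less than twice this minimum.

### Parallel operation of dissimilar memories

**Theorem 3.** *For undriven protocols, the bound $1/S_\eta(\psi)$ is attained for every $\psi$ with one narrow-band photon, linear optics and local spin rotations.*

*Proof.* Write $\psi$ in the minimizing bases, and identify the local states $0,1$ with the spin states $|+\rangle,|-\rangle$. Start all spins in $|+\rangle$. Send the photon along paths labelled by $x$, with the normalized amplitudes

$$
S_\eta^{-1/2}\,\psi_x\prod_j\eta_j^{-x_j/2}.
$$

Path $x$ reflects once from each memory with $x_j=1$. Paths that share a cavity use different time bins.

Each reflection flips $|+\rangle$ to $|-\rangle$ with amplitude $\sqrt{\eta_j}$, so the surviving state is $S_\eta^{-1/2}\sum_x\psi_x|x\rangle_{\rm path}|x\rangle$. Measure the path in the Hadamard basis. Outcome $y$ leaves $\sum_x(-1)^{x\cdot y}\psi_x|x\rangle$, which is locally equivalent to $\psi$. The outcomes have total probability $1/S_\eta$. ∎

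Evaluating Eq. (6) gives the exact optima (Methods)

$$
P_{\rm Bell}=\frac{2\eta_A\eta_B}{\eta_A+\eta_B},\qquad
P_{\rm GHZ}=\eta^{N/2}\quad(N\text{ even, identical devices}).
\tag{8}
$$

For identical devices, Bell-pair schemes reaching $\eta$ are known [7,10], and Eq. (8) proves them optimal. For unequal devices, the balancing of Ref. [7] gives $\min(\eta_A,\eta_B)$. For $C_i=10$ and $184$, Eq. (8) raises this from 0.29 to 0.42.

The same optimum holds for a remote gate on unknown spin states. The two-path interferometer applies

$$
\sqrt{P_{\rm Bell}/2}\,\big(|A\rangle Z_A+|B\rangle Z_B\big).
$$

Measuring the path in the basis $|A\rangle\pm i|B\rangle$ leaves the spin operator $Z_Ae^{\mp i\pi Z_AZ_B/4}$, which is locally equivalent to CZ. No gate can do better, because CZ creates a Bell pair from a product state. For identical devices the probability is $\eta$, compared with about $(1-2/\sqrt{C_i})\,\eta$ for the sequential gate [5,7].

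### Discussion and Outlook

These results convert a measured internal cooperativity into the best achievable loading, gate and entangling efficiencies of an undriven memory array. Without laser driving, further gains in single-photon efficiency must come from the hardware.

The flagged gate has practical costs. It needs a phase-stable interferometer and a second output port. The port is learned only when the photon is detected, so a photon that travels onward must carry this extra degree of freedom. Finite bandwidth and spectral diffusion reduce its fidelity exactly as they do for the attenuated gate.

The bounds do not cover several emitters sharing one cavity, or runs that succeed after a photon has been lost, such as repeat-until-success. A direct experimental test would compare the flagged and attenuated gates on one device. The predicted ratio of herald rates is $2/(1+R)$ at equal fidelity.

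## Methods

### Reflection from the four-level system

Put $k=\kappa_e/\kappa_i$. For a photon on the bare cavity resonance, input–output theory gives [14]

$$
r_\sigma=\frac{z_\sigma-k}{z_\sigma+k},\qquad z_\sigma=1+\frac{s^2-1}{1+2i\Delta_\sigma/\gamma}.
$$

If $\delta\ge s\gamma$, there is a $t>0$ with $t+1/t=2\delta/(s\gamma)$. Take $\Delta_\uparrow=s\gamma t/2$ and $\Delta_\downarrow=-s\gamma/(2t)$. These differ by $\delta$ and satisfy Eq. (4).

Substitution gives $z_\uparrow=sw$ and $z_\downarrow=s/w$, where $w=(s+it)/(1+ist)$. For $k=s$,

$$
r_\uparrow=-r_\downarrow=\frac{w-1}{w+1}=\xi\,\frac{1-it}{1+it}.
$$

The common phase is absorbed in the reference arm.

### Loading with unbalanced reflections

Choose $\alpha^2=u_\uparrow u_\downarrow/(1+u_\uparrow u_\downarrow)$. After reflection, the spin-dependent arm states are $f_\uparrow=(\alpha,\beta u_\uparrow)$ and $f_\downarrow=(\alpha,-\beta u_\downarrow)$. They are orthogonal, so a second beam splitter separates them.

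Start the spin in $|+\rangle$ and flip it between the time bins. Port $\sigma$ then yields

$$
\frac{\|f_\sigma\|}{\sqrt2}\,\big(c_0|0\rangle|\bar\sigma\rangle+c_1|1\rangle|\sigma\rangle\big),
$$

where $\bar\sigma$ is the opposite spin state. Measuring the time bin in the basis $|\pm\rangle$ completes the storage. The total probability $(\|f_\uparrow\|^2+\|f_\downarrow\|^2)/2$ is Eq. (5).

At large splitting, with one transition resonant and $1\le k\le s^2$, we have $u_\uparrow=(s^2-k)/(s^2+k)$ and $u_\downarrow=(k-1)/(k+1)$. The ratio of Eq. (5) to $2\eta/(1+\eta)$ is then

$$
\frac{k(s+1)^2}{(s^2+k)(k+1)} .
$$

It increases with $s$ for $s<k$ and decreases for $s>k$, so its minimum over an interval is at an endpoint. For $k=5.5$ it equals 0.956 at $C_i=10$ and 0.947 at $C_i=184$.

### Model of a general protocol

Memory $j$, including its ancillas, has the space $G_j\oplus E_j$ of ground and optically excited states, with projectors $\Pi_{G_j}$ and $\Pi_{E_j}$. The optical system contains all cavity modes $a_j$, all external modes and any reference systems. Conditioned on no loss, the unnormalized state $\Psi$ evolves under

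$$
H_{\rm opt}(t)+\sum_j\Big[H_j(t)+a_jV_j(t)+a_j^\dagger V_j^\dagger(t)-\tfrac i2\big(\kappa_{i,j}\,a_j^\dagger a_j+\gamma_j\Pi_{E_j}\big)\Big].
$$

Here $H_{\rm opt}$ is any Hamiltonian of the optical system and includes the waveguide couplings. The Hamiltonian $H_j$ acts on memory $j$. The coupling $V_j$ maps $G_j$ to $E_j$, with operator norm at most $g_j$. All are piecewise continuous in time.

At any time, the protocol may apply a measurement or other quantum instrument to the optical system or to one memory. All later controls may depend on the outcomes. In an undriven protocol, $H_j$ and the memory's Kraus operators commute with $\Pi_{G_j}$. The initial state is a product of an optical state and one state in each $G_j$; mixtures of such states are covered by averaging.

We take finitely many modes and a photon-number cutoff. The bounds do not depend on these cutoffs, so they pass to limits such as input–output theory.

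### Proof of Theorem 2

We construct a weighted norm that cannot increase on average. It is related to the entanglement monotones of Vidal [15], with weights chosen to match the dissipation.

For a unit vector $v$ of one memory, define

$$
W(v)=D-(\mu^{-1}-1)|v\rangle\langle v|,\qquad
D=\begin{cases}\xi^{-2}\Pi_G+\xi^{-1}\Pi_E,&\text{undriven, with }v\in G,\\[2pt] \xi^{-1}\,1,&\text{driven, with }v\text{ arbitrary}.\end{cases}
$$

In both cases $W(v)\ge1$ and $W(v)v=v$. Set

$$
\Lambda(\Psi)=\min_{v_1,\dots,v_N}\ \langle\Psi|\textstyle\bigotimes_jW_j(v_j)|\Psi\rangle .
$$

Initially $\Lambda=1$. We will use the following consequence of Eq. (1):

$$
g(\xi^{-1}-1)=\sqrt{\kappa_i\gamma/\xi}.
\tag{9}
$$

**Step 1: instruments.** Let $M_m$ be the Kraus operators of an instrument on one memory. Put $v_m=M_mv/\|M_mv\|$, choosing any admissible vector if $M_mv=0$. For every vector $x$, the Cauchy–Schwarz inequality gives

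$$
|\langle v|x\rangle|^2=\Big|\sum_m\|M_mv\|\,\langle v_m|M_mx\rangle\Big|^2\le\sum_m|\langle v_m|M_mx\rangle|^2 .
$$

Also $\sum_mM_m^\dagger DM_m=D$. Hence $\sum_mM_m^\dagger W(v_m)M_m\le W(v)$, and so $\sum_m\Lambda(M_m\Psi)\le\Lambda(\Psi)$. Optical instruments commute with the weights and satisfy the same inequality.

**Step 2: continuous evolution.** The function $\Lambda(\Psi(t))$ is Lipschitz. At almost every $t$, its derivative equals that of the quadratic form with the minimizing $v_j$ held fixed. This is because the difference of the two functions has a minimum at $t$.

The term $H_{\rm opt}$ commutes with the weights. Each $H_j$ contributes zero, because it generates a motion of $v_j$ within the admissible set, over which the form is minimal.

Consider the remaining terms of memory $j$. Drop its index and put $\chi=(\bigotimes_{l\ne j}W_l)^{1/2}\Psi$. These terms contribute

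$$
T=\langle\chi|\,i[aV+a^\dagger V^\dagger,W]-\kappa_ia^\dagger a\,W-\tfrac\gamma2\{\Pi_E,W\}\,|\chi\rangle .
$$

*Undriven case.* Let $B=(W-\xi^{-1})\Pi_G$. Then $[V,W]=VB$. On $G$, the weight $W$ has eigenvalues $1$ and $\xi^{-2}$, so $B^2=(\xi^{-1}-1)^2W\Pi_G$.

The commutator term is therefore at most

$$
2g\,\|\Pi_E\chi\|\,\|Ba\chi\|\le2g(\xi^{-1}-1)\,\|\Pi_E\chi\|\,\|W^{1/2}a\chi\|.
$$

The two loss terms are $-\kappa_i\|W^{1/2}a\chi\|^2$ and $-(\gamma/\xi)\|\Pi_E\chi\|^2$. By Eq. (9),

$$
T\le-\Big(\sqrt{\kappa_i}\,\|W^{1/2}a\chi\|-\sqrt{\gamma/\xi}\,\|\Pi_E\chi\|\Big)^2\le0 .
$$

*Driven case.* Write $\chi_0=|v\rangle\langle v|\chi$ and $\chi_1=\chi-\chi_0$. By minimality, $v$ is an eigenvector of the memory's reduced state in $\chi$. It follows that $\langle\chi_0|\Pi_E|\chi_1\rangle=0$, and the loss terms equal

$$
-\kappa_i\big(\|a\chi_0\|^2+\xi^{-1}\|a\chi_1\|^2\big)-\gamma\big(\|\Pi_E\chi_0\|^2+\xi^{-1}\|\Pi_E\chi_1\|^2\big).
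$$

The commutator term is at most

$$
2(\xi^{-1}-1)\,|\langle\chi_0|aV+a^\dagger V^\dagger|\chi_1\rangle|
\le2g(\xi^{-1}-1)\big(\|\Pi_E\chi_0\|\,\|a\chi_1\|+\|a\chi_0\|\,\|\Pi_E\chi_1\|\big).
$$

By Eq. (9),

$$
T\le-\Big(\sqrt\gamma\,\|\Pi_E\chi_0\|-\sqrt{\kappa_i/\xi}\,\|a\chi_1\|\Big)^2-\Big(\sqrt{\kappa_i}\,\|a\chi_0\|-\sqrt{\gamma/\xi}\,\|\Pi_E\chi_1\|\Big)^2\le0 .
$$

*Packaged device.* Here the memory space is $G$, and we use $\mu=R$ and $D=R^{-1}$. A reflection of $n$ photons without loss applies $(\sqrt R\,Z)^n$. For $n\ge1$ we have $R^nZ^nWZ^n\le1\le W$, and $n=0$ changes nothing. Again $\Lambda$ cannot increase.

Steps 1 and 2 show that the final no-loss states $\Psi_r$, summed over all measurement records $r$, satisfy

$$
\sum_r\Lambda(\Psi_r)\le1 .
\tag{10}
$$

**Step 3: part (a).** The weights of the other memories are at least 1 and can be dropped. Let $Q$ project onto the target entangled state, acting as the identity on all other systems, and let $\Pi_v=|v\rangle\langle v|$.

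The target's reduced state $\rho$ on the memory side has largest eigenvalue $1/2$. The expectation of $\Pi_v$ in the target is a positive operator on the remaining memory ancillas, with trace $\langle v|\rho\otimes1|v\rangle\le1/2$. Hence $\|Q\Pi_vQ\|\le1/2$, so the ranges of $Q$ and $\Pi_v$ are at an angle of at least $\pi/4$.

For a normalized state of fidelity $F_r=\langle Q\rangle$, the triangle inequality for angles gives

$$
\arccos\sqrt{\langle\Pi_v\rangle}+\arccos\sqrt{F_r}\ge\pi/4 .
$$

Thus $\langle\Pi_v\rangle\le h(F_r)$, where $h(F)=\tfrac12+\sqrt{F(1-F)}$ for $F\ge\tfrac12$ and $h(F)=1$ otherwise. On successful records $D$ acts as $\mu^{-1}$, so

$$
\Lambda(\Psi_r)\ge\|\Psi_r\|^2\,\frac{1-(1-\mu)h(F_r)}{\mu}.
$$

The function $h$ is concave. Summing over successful records in Eq. (10) gives $P\le\mu/[1-(1-\mu)h(F)]=\mathcal P(\mu,F)$.

For loading, apply the protocol to half of a Bell pair whose other half is a reference system. For the gate, also entangle the spin with a memory ancilla. In both cases the target has two equal Schmidt coefficients across the memory boundary, and its fidelity is the one stated in the theorem.

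**Step 4: part (b).** Append a complete measurement of every memory ancilla, which leaves $\psi$ unchanged. In each successful record, every memory then lies in a two-dimensional subspace.

The compression of $W_j$ to that subspace is $\mu_j^{-1}-(\mu_j^{-1}-1)|v'\rangle\langle v'|$ with $\|v'\|\le1$. It is therefore at least a qubit operator with eigenvalues $1$ and $\mu_j^{-1}$. Tensor products of positive operators preserve this order, so $\Lambda(\Psi_r)\ge\|\Psi_r\|^2S_\mu(\psi)$. Equation (10) completes the proof. ∎

### Sharpness for driven protocols

Adiabatic Raman emission from a Λ system produces a photon without any scattering event with probability approaching $\xi$ [6]. Prepare the emitting state with weight $1/(1+\xi)$ and an uncoupled ground state with weight $\xi/(1+\xi)$. Without loss, the emitter ends maximally entangled with the photon number. This has probability $2\xi/(1+\xi)=1-1/s$, which saturates Eq. (7). The loss in this scheme is not heralded.

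### Bell and GHZ states

Write the qubit weights as $W_j=\mu_j^{-1}-(\mu_j^{-1}-1)|v_j\rangle\langle v_j|$. Their expectation in $(|00\rangle+|11\rangle)/\sqrt2$ is

$$
\tfrac12\operatorname{tr}(W_AW_B^T)=\tfrac12\Big[\mu_A^{-1}+\mu_B^{-1}+(\mu_A^{-1}-1)(\mu_B^{-1}-1)\,|\langle v_A|v_B^*\rangle|^2\Big].
$$

The minimum is $(\mu_A^{-1}+\mu_B^{-1})/2$, which gives $P_{\rm Bell}$.

For the GHZ state, let $W_j$ have diagonal entries $p_j,q_j$ and off-diagonal entry $b_j$. Its determinant is $p_jq_j-|b_j|^2=\mu^{-1}$. The expectation is

$$
\tfrac12\Big(\prod_jp_j+\prod_jq_j\Big)+\operatorname{Re}\prod_jb_j
\ \ge\ \prod_j\sqrt{\mu^{-1}+|b_j|^2}-\prod_j|b_j|
\ \ge\ \mu^{-N/2}.
$$

The last step applies Cauchy–Schwarz to the first two square roots. Each remaining root is at least both $\mu^{-1/2}$ and $|b_j|$. For even $N$, equality holds in local bases in which each of the two GHZ terms contains $N/2$ ones.

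## References

1. D. Riedel et al., A scalable photonic quantum interconnect platform, arXiv:2508.06675 (2025).
2. C. T. Nguyen et al., Phys. Rev. Lett. **123**, 183602 (2019).
3. M. K. Bhaskar et al., Nature **580**, 60 (2020).
4. L.-M. Duan and H. J. Kimble, Phys. Rev. Lett. **92**, 127902 (2004).
5. H. Goto and K. Ichimura, Phys. Rev. A **82**, 032311 (2010).
6. H. Goto, S. Mizukami, Y. Tokunaga and T. Aoki, Phys. Rev. A **99**, 053843 (2019).
7. S. Kikura, K. Tanji, A. Goban and S. Sunami, Passive quantum interconnects, arXiv:2507.01229.
8. M. G. Raymer, C. Embleton and J. H. Shapiro, The Duan-Kimble cavity-atom quantum memory loading scheme revisited, arXiv:2406.12201.
9. O. Nagib, P. Huft, A. Safari and M. Saffman, Robust atom-photon gate for quantum information processing, arXiv:2312.13221.
10. Y. Liu and M. B. Plenio, High-probability heralded entanglement via repeated spin-photon phase encoding with moderate cooperativity, arXiv:2602.08834.
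11. A. Nadarloo and M. Gholami Ahangaran, The tuning budget of light, arXiv:2612.01536.
12. G. Mitchison and S. Massar, Absorption-free discrimination between semi-transparent objects, arXiv:quant-ph/0003140.
13. D. Boschi, S. Branca, F. De Martini, L. Hardy and S. Popescu, Phys. Rev. Lett. **80**, 1121 (1998).
14. F. Omlor, B. Tissot and G. Burkard, Entanglement generation using single-photon pulse reflection in realistic networks, arXiv:2410.21555.
15. G. Vidal, Phys. Rev. Lett. **83**, 1046 (1999).
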